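\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Sharp bounds for spectral projectors on the hyperbolic space]{Sharp bounds for spectral projectors, the resolvent, and Fourier extension on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L^{p'}\to L^q$ norm of the spectral projector $P_\lambda$ on $\HH^d$, up to a factor depending only on $d$, for every $\lambda>0$ and all exponents for which it is finite. At the endpoint $p=q=2$, we show that the $L^{2,1}\to L^{2,\infty}$ norm is comparable to $\log(2+\lambda)$; this answers a question of Bhowmik and Dewan for real hyperbolic spaces. We also determine the $L^p\to L^q$ norm of the Fourier extension operator. Its size does not depend on $p\geq2$, which disproves a conjecture of Germain and L\'eger. Sharp high-frequency resolvent bounds follow from the same method.
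\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Extension operator and spectral projectors}
Let $d\geq2$ and $\rho=\frac{d-1}2$. We view $\HH^d$ as the set of $x\in\RR^{d+1}$ with $[x,x]=1$ and $x^0>0$, where $[x,y]=x^0y^0-x^1y^1-\dots-x^dy^d$, and we put $D=\sqrt{-\Delta-\rho^2}$. Let $d\omega$ be the uniform probability measure on $\mathbb S^{d-1}$, and let $\cc$ be the Harish-Chandra function. For $\lambda>0$, the extension operator, the restriction operator and the spectral projector are
$$
E_\lambda g(x)=|\cc(\lambda)|^{-1}\int_{\mathbb S^{d-1}}g(\omega)\,[x,(1,\omega)]^{-\rho-i\lambda}\,d\omega,\qquad R_\lambda=E_\lambda^*,\qquad P_\lambda=E_\lambda R_\lambda .
$$
Up to normalization, $P_\lambda\,d\lambda$ is the spectral measure of $D$.

The constants in $\lesssim$ and $\sim$ depend only on $d$, unless a subscript indicates otherwise; so do $c,C>0$. We write $\|T\|_{s\to q}$ for the norm of $T:L^s\to L^q$, and
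$$
a=\frac12-\frac1p,\qquad b=\frac12-\frac1q,\qquad p_{ST}=\frac{2(d+1)}{d-1},\qquad q_*=\frac{2d}{d-1},\qquad p_*=\frac{d+1}{d-1}\,q_* .
$$

\subsection{Background}
The analog on $\HH^d$ of the Stein--Tomas theorem \cite{To} is due to Huang--Sogge \cite{HS} and Chen--Hassell \cite{CH}. The operator $P_\lambda:L^{p'}\to L^q$ is bounded exactly when $p,q>2$. On the duality line, Germain and L\'eger \cite[Theorem 1.1]{GL} found the sharp dependence on both parameters:
\begin{equation}\label{GL}
\|P_\lambda\|_{p'\to p}\sim a^{-1}\lambda^{\max(2\rho a,\;2\rho-2d/p)},\qquad \lambda>1,\quad 2<p\leq\infty .
\end{equation}
Off that line, their theorem gives the upper bound which follows from
\begin{equation}\label{TT}
\|P_\lambda\|_{p'\to q}\leq\|R_\lambda\|_{p'\to2}\|E_\lambda\|_{2\to q}=\|P_\lambda\|_{p'\to p}^{1/2}\|P_\lambda\|_{q'\to q}^{1/2}.
\end{equation}
A remark in \cite[Section 5]{GL} lists further upper bounds in four regions of exponents, and \cite[Theorem 1.2]{GL} gives their counterparts for the resolvent. No matching lower bounds are given there.

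For the Euclidean space and the sphere, the off-diagonal problem was studied by Guti\'errez \cite{Gu} and Kwon--Lee \cite{KL}, among others. The three exponents $\gamma_j$ below already occur in \cite{KL}, together with weak-type estimates on the segments which we call $\Sigma$.

At $p=q=2$, Kumar \cite{Ku} proved that $E_\lambda:L^2\to L^{2,\infty}$ and $P_\lambda:L^{2,1}\to L^{2,\infty}$ are bounded for each $\lambda>0$. Bhowmik and Dewan, who extended the powers of $\lambda$ in \eqref{GL} to Damek--Ricci spaces, ask how the latter norm depends on $\lambda$, and point out that this is unknown even on $\HH^d$ \cite[Remark 1.3(4)]{BD}.

\subsection{Results: spectral projectors and resolvent}
Let $\gamma=\max(\gamma_1,\gamma_2,\gamma_3)$, where
$$
\gamma_1=\rho\Big(1-\frac1p-\frac1q\Big),\qquad \gamma_2=\rho-\frac d{\max(p,q)},\qquad \gamma_3=d-1-\frac dp-\frac dq .
$$
Let $\Sigma\subset[0,\frac12]^2$ be the union of the segment $[0,\frac1{p_*}]\times\{\frac1{q_*}\}$ and its reflection in the diagonal, and set
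$$
N=\min\Big\{\log(2+\lambda),\ \dist\big((\tfrac1p,\tfrac1q),\Sigma\big)^{-1}\Big\}.
$$

\begin{theorem}[Norm of the spectral projector]\label{thmP}
For all $p,q\in(2,\infty]$,
$$
\|P_\lambda\|_{p'\to q}\sim
\begin{cases}
\dfrac{\lambda^{\gamma}\,N^{1/q_*}}{\sqrt{ab}}&\text{if }\lambda\geq1,\\[3mm]
\dfrac{\lambda^2}{\sqrt{ab}\,(\lambda+a)(\lambda+b)}&\text{if }0<\lambda\leq1 .
\end{cases}
$$
\end{theorem}

The estimate is two-sided and uniform in $(\lambda,p,q)$. It shows that \eqref{TT} loses a power of $\lambda$ whenever $p_{ST}$ lies strictly between $p$ and $q$. The powers in the remark of \cite{GL} equal $\gamma$ in their regions I, III and IV, and exceed it in region II. On $\Sigma$, vertices included, the exact correction to $\lambda^\gamma$ is $(\log\lambda)^{(d-1)/(2d)}$. Section~\ref{secrank} extends the theorem to all rank one symmetric spaces of noncompact type.

\begin{theorem}[The endpoint]\label{thmW}
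For all $\lambda>0$,
$$
\|P_\lambda\|_{L^{2,1}\to L^{2,\infty}}\sim\|E_\lambda\|_{L^2\to L^{2,\infty}}^2\sim\log(2+\lambda).
$$
\end{theorem}

The lower bound comes from a random sum of beams indexed by a Cantor set of dimension $\frac{d-1}2$.

\begin{theorem}[Norm of the resolvent]\label{thmR}
Let $p,q\in(2,\infty]$. Assume the Sobolev condition $1-\frac1p-\frac1q\leq\frac2d$, with strict inequality if $\max(p,q)=\infty$. Then, for $\lambda\geq1$,
$$
\sup_{|z|=\lambda^2,\ z\notin\RR_+}\|(D^2-z)^{-1}\|_{p'\to q}\sim_{p,q}
\begin{cases}
\lambda^{\gamma-1}&\text{if }(\frac1p,\frac1q)\notin\Sigma,\\
\lambda^{\gamma-1}\big(\log(2+\lambda)\big)^{1/q_*}&\text{if }(\frac1p,\frac1q)\in\Sigma .
\end{cases}
$$
\end{theorem}

The high-frequency upper bounds in Theorems~\ref{thmP} and~\ref{thmR} come from an estimate for radial kernels which uses only their size (Proposition~\ref{propmain}). Its starting point, Plancherel's theorem combined with the restriction theorem, goes back to Fefferman and Stein \cite{Fe}; see \cite{LRS} for its use on general Euclidean radial kernels. To obtain uniform constants near $\Sigma$, we group the dyadic scales into blocks of length $N$ and sum the blocks by the method of Keel and Tao \cite{KT}.

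\subsection{Results: the Fourier extension problem}
By \cite[Proposition 1.3]{GL}, $E_\lambda:L^p\to L^q$ is unbounded if $p<2$ or $q\leq2$. In the remaining range, Germain and L\'eger conjectured that
\begin{equation}\label{conj}
\|E_\lambda\|_{p\to q}\lesssim(q-2)^{-1/2}\lambda^{\frac\rho p-\frac\rho q}+\lambda^{\rho-\frac dq}.
\end{equation}

\begin{theorem}[Norm of the extension operator]\label{thmE}
For all $p\in[2,\infty]$ and $q\in(2,\infty]$,
$$
\|E_\lambda\|_{p\to q}\sim
\begin{cases}
b^{-1/2}\,\lambda^{\max(\frac\rho2-\frac\rho q,\;\rho-\frac dq)}&\text{if }\lambda\geq1,\\
b^{-1/2}\,\lambda\,(\lambda+b)^{-1}&\text{if }0<\lambda\leq1 .
\end{cases}
$$
\end{theorem}

Thus \eqref{conj} fails by a power of $\lambda$ whenever $p>2$ and $2<q<p_{ST}$, even if a constant is added to its right-hand side. The reason is that an isometry can spread a Knapp cap over a hemisphere, so that nothing is gained by raising $p$. This mechanism needs the whole space: we do not address the estimate in $L^q$ of a fixed ball, which is closer to the Euclidean restriction conjecture.

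\section{Harmonic analysis on the hyperbolic space}

\subsection{Radial kernels}
We refer to \cite{He,Ko} for the facts in this subsection. In polar coordinates $(r,\omega)$, the volume element is a multiple of $A(r)\,dr\,d\omega$, with $A(r)=(\sinh r)^{2\rho}$. For radial $\kappa$, we write $f*\kappa(x)=\int f(x')\kappa(\dist(x,x'))\,dx'$. The spherical function $\Phi_\lambda=|\cc(\lambda)|E_\lambda1$ is real and radial, and
$$
P_\lambda f=|\cc(\lambda)|^{-2}f*\Phi_\lambda,\qquad |\Phi_\lambda|\leq\Phi_0\leq1,\qquad \Phi_0(r)\lesssim(1+r)e^{-\rho r}.
$$
We have $f*\kappa=\widetilde\kappa(D)f$ with $\widetilde\kappa(\mu)=\int\kappa\,\Phi_\mu\,dx$, and Plancherel's theorem gives
\begin{equation}\label{planch}
\|m(D)f\|_2^2\sim\int_0^\infty|m(\mu)|^2\|R_\mu f\|_2^2\,d\mu,\qquad \|\kappa\|_2^2\sim\int_0^\infty|\widetilde\kappa(\mu)|^2\,\frac{d\mu}{|\cc(\mu)|^{2}} .
\end{equation}
Finally, $\cc(\lambda)=C\,\Gamma(i\lambda)/\Gamma(\rho+i\lambda)$, so that $|\cc(-\zeta)|^{-1}\sim|\zeta|(1+|\zeta|)^{\rho-1}$ for $\operatorname{Im}\zeta\geq0$.

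\subsection{The radial equation}
A radial function $f$ solves $D^2f=\zeta^2f$ in $r>0$ if and only if $w=\sqrt A f$ solves
\begin{equation}\label{ode}
w''+\zeta^2w=Vw,\qquad V(r)=\rho(\rho-1)(\sinh r)^{-2}.
\end{equation}
Let $w_\lambda=\sqrt A\,\Phi_\lambda$. By Harish-Chandra's expansion, $w_\lambda(r)-w^\infty_\lambda(r)\to0$ as $r\to\infty$, where
$$
w_\lambda^\infty(r)=2^{1-\rho}|\cc(\lambda)|\cos(\lambda r+\vartheta),\qquad\vartheta=\arg\cc(\lambda).
$$
Below, $\lambda_0$ is a large constant depending on $d$. It will be fixed in Lemma~\ref{knapp}, using only part (i) of the next lemma.

\begin{lemma}\label{jost}
\textup{(i)} If $\operatorname{Im}\zeta\geq0$ and $\zeta\neq0$, then \eqref{ode} has a solution $e^{i\zeta r}u_\zeta(r)$ such that $|\zeta||u_\zeta-1|+|u_\zeta'|\lesssim1/\sinh r$ whenever $|\zeta|\sinh r\geq1$. Moreover, for $\lambda\sinh r\geq1$,
$$
|w_\lambda-w_\lambda^\infty|\lesssim|\cc(\lambda)|\,(\lambda\sinh r)^{-1}.
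$$
\textup{(ii)} If $0<\lambda\leq\lambda_0$ and $r\geq1$, then $|w_\lambda-w_\lambda^\infty|\lesssim e^{-r}$ and $|w_\lambda'|\lesssim1$.

\noindent\textup{(iii)} For all $\lambda,r>0$, we have $|w_\lambda(r)|\lesssim\min(1+r,|\cc(\lambda)|)$.
\end{lemma}

\begin{proof}
For (i), solve
$$
u_\zeta(r)=1+\int_r^\infty\frac{e^{2i\zeta(t-r)}-1}{2i\zeta}\,V(t)u_\zeta(t)\,dt
$$
by iteration, using $\int_r^\infty|V|\lesssim1/\sinh r$. Then $w_\lambda=2^{1-\rho}\operatorname{Re}(\cc(\lambda)e^{i\lambda r}u_\lambda)$, since both sides solve \eqref{ode} and have the same asymptotics.

The bound on $\Phi_0$ gives $|w_\lambda|\lesssim1+r$. Inserting this in
$$
w_\lambda(r)=w^\infty_\lambda(r)+\int_r^\infty\frac{\sin\lambda(t-r)}\lambda\,V(t)w_\lambda(t)\,dt
$$
and in the derivative of this identity proves (ii).

The bound $|w_\lambda|\lesssim|\cc(\lambda)|$ follows from (i) if $\lambda\sinh r\geq1$. Otherwise it follows from $\sqrt A\lesssim\lambda^{-\rho}$ when $\lambda\geq1$, and from $1+r\lesssim1/\lambda$ when $\lambda\leq1$.
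\end{proof}

\subsection{Half-space coordinates}
For $v\in\RR^{d-1}$ and $y>0$, let $x=\frac1{2y}(y^2+|v|^2+1,\ y^2+|v|^2-1,\ 2v)$. Then $dx=y^{-d}\,dv\,dy$ and, writing $\omega=(\omega_1,\omega')$,
\begin{equation}\label{half}
[x,(1,\omega)]=\frac{1+\omega_1+(1-\omega_1)(y^2+|v|^2)-2\omega'\cdot v}{2y}.
\end{equation}
Substituting $\omega=(|\xi|^2-1,2\xi)/(|\xi|^2+1)$ gives
\begin{equation}\label{Ehalf}
E_\lambda g=\mathcal E F:=|\cc(\lambda)|^{-1}\int_{\RR^{d-1}}\Big(\frac y{y^2+|v-\xi|^2}\Big)^{\rho+i\lambda}F(\xi)\,d\xi,
\end{equation}
where $F=C(1+|\xi|^2)^{i\lambda-\rho}g$. The map $g\mapsto F$ is a constant multiple of a unitary map onto $L^2(\RR^{d-1})$.

\subsection{The exponents}
Radial convolution operators are symmetric, so their $L^{p'}\to L^q$ norms are symmetric in $(p,q)$. Define
$$
\alpha=\gamma_2-\gamma_3,\qquad\epsilon=\gamma_1-\gamma_2,\qquad\beta=\alpha+\epsilon_+,\qquad\text{so that}\quad\gamma=\gamma_3+\beta_+ .
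$$
These are symmetric Lipschitz functions of $(\frac1p,\frac1q)\in[0,\frac12]^2$. For $p\geq q$,
$$
\alpha=\frac dq-\frac d{q_*},\qquad \epsilon=\frac{d+1}{2p}-\frac{d-1}{2q}\leq\frac12 ,
$$
and the relevant half of $\Sigma$ is $\{\alpha=0,\ \epsilon\leq0\}$. Hence, for $\lambda\geq1$ and $p\geq q$,
\begin{equation}\label{dist}
\dist\big((\tfrac1p,\tfrac1q),\Sigma\big)\sim|\alpha|+\epsilon_+,\qquad N\geq1,\qquad N(|\alpha|+\epsilon_+)\lesssim1,\qquad N^{1/q}\sim N^{1/q_*}.
\end{equation}
Since $b^b\sim1$, we have $b^{-1/q}\sim b^{-1/2}$. Direct integration therefore gives
\begin{equation}\label{tail}
\|A^{-1/2}\one_{r\geq R}\|_{q}\sim b^{-1/2}e^{-2\rho bR},\qquad R\geq1 .
\end{equation}

\section{Two examples}

\subsection{The radial example}
\begin{lemma}\label{radial}
If $0<\lambda\leq\lambda_0$ and $q>2$, then $\|\Phi_\lambda\|_q\gtrsim b^{-1/2}(\lambda+b)^{-1}$.
\end{lemma}

\begin{proof}
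Let $R=C/b$ with $C$ large. Whatever the value of $\vartheta$, we have $\int_R^{2R}\cos^2(\lambda r+\vartheta)\,dr\gtrsim R\min(1,\lambda R)^2$. Since $|\cc(\lambda)|\sim1/\lambda$, Lemma~\ref{jost}(ii) gives $\int_R^{2R}w_\lambda^2\gtrsim R\min(R,1/\lambda)^2$. On $[R,2R]$ we have $A^{-b}\gtrsim1$, so by H\"older's inequality
$$
\|\Phi_\lambda\|_q\gtrsim\|w_\lambda\|_{L^q[R,2R]}\geq R^{-b}\|w_\lambda\|_{L^2[R,2R]}\gtrsim b^{-1/2}\min(1/b,1/\lambda).\qedhere
$$
\end{proof}

If $f$ is radial, then $f*\Phi_\lambda=\big(\int f\Phi_\lambda\big)\Phi_\lambda$. Consequently
\begin{equation}\label{radlow}
\|P_\lambda\|_{p'\to q}\geq|\cc(\lambda)|^{-2}\|\Phi_\lambda\|_p\|\Phi_\lambda\|_q .
\end{equation}

\subsection{Opposite cones}
The following is a Knapp example with variable aperture.

\begin{lemma}\label{knapp}
There is a constant $C_0\geq2$ such that the following holds for $\lambda\geq\lambda_0:=C_0^2$ and $2<q\leq p\leq\infty$:
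\begin{align}
\|P_\lambda\|_{p'\to q}&\gtrsim\lambda^{\gamma_1}\delta^\epsilon\,\|A^{-1/2}\one_{r\geq\delta}\|_q\qquad\text{if }C_0/\lambda\leq\delta\leq1,\label{k1}\\
\|P_\lambda\|_{p'\to q}&\gtrsim\lambda^{\gamma_1}(ab)^{-1/2}.\label{k2}
\end{align}
\end{lemma}

\begin{proof}
Fix $e\in\mathbb S^{d-1}$. Let $\theta=\frac14(\lambda\delta)^{-1/2}$, $I=[-\frac14,\frac14]+2\pi\mathbb Z$, and
\begin{align*}
X&=\{(r,\omega):\ r\geq\delta,\ |\omega-e|\leq\theta,\ \lambda r+\vartheta\in I\},\\
Y&=\{(r',\omega'):\ \delta\leq r'\leq2\delta,\ |\omega'+e|\leq\theta,\ \lambda r'\in I\}.
\end{align*}
Let $\ell\leq r+r'$ be the distance from a point of $X$ to a point of $Y$. By the law of cosines,
$$
\cosh(r+r')-\cosh\ell=(1+\omega\cdot\omega')\sinh r\sinh r'\leq2\theta^2\sinh r\sinh r' .
$$
The left-hand side is at least $(r+r'-\ell)\sinh\ell$. Since $\omega\cdot\omega'\leq0$, we also have $\cosh\ell\geq\cosh r\cosh r'$, whence $\ell\geq r$ and $\sinh\ell\geq\sinh r\cosh r'$. Therefore
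\begin{equation}\label{hinge}
0\leq r+r'-\ell\leq2\theta^2\tanh r'\leq\frac1{4\lambda}.
\end{equation}
It follows that $\cos(\lambda\ell+\vartheta)\geq\cos\frac34$, while $\lambda\sinh\ell\geq C_0$. If $C_0$ is large, Lemma~\ref{jost}(i) shows that the kernel of $P_\lambda$ is positive on $X\times Y$, and
$$
|\cc(\lambda)|^{-2}\Phi_\lambda(\ell)\gtrsim\lambda^\rho A(r+r')^{-1/2}\gtrsim\lambda^\rho A(r)^{-1/2}.
$$
Hence $\|P_\lambda\|_{p'\to q}\gtrsim\lambda^\rho|Y|^{1/p}\|A^{-1/2}\|_{L^q(X)}$. On $r\geq\delta$, the density $A$ varies by a bounded factor over each period $2\pi/\lambda$. So $|Y|\sim\theta^{2\rho}\delta^d$ and $\|A^{-1/2}\|_{L^q(X)}\gtrsim\theta^{2\rho/q}\|A^{-1/2}\one_{r\geq\delta}\|_q$. This gives \eqref{k1}.

For \eqref{k2}, take $\delta=1$ and allow all $r'\geq1$ in $Y$. Inequality \eqref{hinge} persists because $\tanh r'\leq1$, and now $A(r+r')\lesssim A(r)A(r')$. Thus
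$$
\|P_\lambda\|_{p'\to q}\gtrsim\lambda^\rho\|A^{-1/2}\|_{L^q(X)}\|A^{-1/2}\|_{L^p(Y)}\gtrsim\lambda^{\rho-\frac\rho p-\frac\rho q}(ab)^{-1/2}
$$
by \eqref{tail}.
\end{proof}

\section{Spectral projectors: proof of Theorem \ref{thmP}}\label{secP}

\subsection{Low frequencies}\label{seclow}
Let $0<\lambda\leq1$. The lower bound follows from \eqref{radlow} and Lemma~\ref{radial}. By \eqref{TT}, it suffices to prove the upper bound for $p=q$.

For $R\geq1$, set $M(R)=R\min(R,1/\lambda)^2$. We claim that
\begin{equation}\label{low2}
\sup_{\mu>0}\Big|\int_0^Rw_\lambda w_\mu\,dr\Big|\lesssim M(R).
\end{equation}
If $\mu\geq\lambda/2$ or $R\leq1/\lambda$, this follows from Lemma~\ref{jost}(iii). Otherwise, \eqref{ode} and Lemma~\ref{jost}(ii),(iii) give
$$
(\lambda^2-\mu^2)\int_0^Rw_\lambda w_\mu\,dr=(w_\lambda w_\mu'-w_\lambda'w_\mu)(R)=O(R),
$$
and the claim follows since $\lambda^2-\mu^2\sim\lambda^2$.

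By \eqref{low2}, convolution with $\Phi_\lambda\one_{r\leq R}$ has $L^2\to L^2$ norm $O(M(R))$. Split $\Phi_\lambda$ into its restrictions to $r\leq1$ and to the shells $R/2<r\leq R$, with $R=2^k$. The piece of radius $R$ has $L^2\to L^2$ norm $O(M(R))$, and $L^1\to L^\infty$ norm $\lesssim Re^{-\rho R/2}\leq M(R)e^{-\rho R/2}$. Interpolating and summing,
\begin{equation}\label{lowup}
\|P_\lambda\|_{q'\to q}\lesssim\lambda^2\sum_{k\geq0}M(2^k)e^{-\rho b2^k}\lesssim\lambda^2M(1/b)\sim\frac{\lambda^2}{b(\lambda+b)^2}.
\end{equation}

\subsection{Convolution with a radial kernel}
For the rest of this section, $\lambda\geq1$. Let
$$
h(\mu)=\frac{\mu^2}{\lambda^2+\rho^2+\mu^2},\qquad T_\kappa f=h(D)^d(f*\kappa).
$$
The heat semigroup contracts every $L^q$, so $\|(\lambda^2-\Delta)^{-1}\|_{q\to q}\leq\lambda^{-2}$. Thus $h(D)=1-(\lambda^2+\rho^2)(\lambda^2-\Delta)^{-1}$ is bounded on every $L^q$, uniformly in $\lambda$ and $q$.

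\begin{lemma}\label{conv}
Let $2\leq q\leq p\leq\infty$ and let $\kappa$ be radial.

\noindent\textup{(i)} If $\kappa$ is supported in $r\leq\delta$, then $\|T_\kappa\|_{p'\to q}\lesssim\lambda^{-d/p}(\lambda\delta)^{\epsilon_+}\|\kappa\|_q$.

\noindent\textup{(ii)} If $q<p$, then $\|T_\kappa\|_{p'\to q}\lesssim(1-q/p)^{-1/q}\lambda^{-d/p+\epsilon_+}\|\kappa\|_q$.
\end{lemma}

\begin{proof}
First let $q=2$. Since $h(\mu)\leq\min(1,\mu/\lambda)^2$, we have for $-2\rho\leq\sigma\leq0$
\begin{equation}\label{filter}
h(\mu)^{2d}\big(\mu^{\sigma}\one_{\mu>1}+\mu^{-2}\one_{\mu\leq1}\big)\lesssim\lambda^\sigma .
\end{equation}
If $p>2$, the two formulas in \eqref{planch} give
$$
\|T_\kappa f\|_2^2\lesssim\|f\|_{p'}^2\|\kappa\|_2^2\,\sup_{\mu>0}h(\mu)^{2d}|\cc(\mu)|^2\|P_\mu\|_{p'\to p}.
$$
By \eqref{GL} and \eqref{lowup}, the supremum is controlled by $a^{-1}$ times the left-hand side of \eqref{filter}, with
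$$
\sigma=\max\Big(-\rho-\frac{2\rho}p,\,-\frac{2d}p\Big)=-\frac{2d}p+2\epsilon_+ .
$$
This proves (ii) for $q=2$. It also proves (i) for $q=2$ and $p\geq p_{ST}$, since then $\epsilon\leq0$ and $a\sim1$.

If $p=q=2$, then $\epsilon=\frac12$. The Cauchy--Schwarz inequality and Lemma~\ref{jost}(iii) give $|\widetilde\kappa(\mu)|\lesssim\delta^{1/2}|\cc(\mu)|\,\|\kappa\|_2$. By \eqref{filter} with $\sigma=-2\rho$, we obtain $\|T_\kappa\|_{2\to2}\lesssim\lambda^{-\rho}\delta^{1/2}\|\kappa\|_2$, which is (i). Interpolation gives (i) for $q=2$ and $2<p<p_{ST}$.

For $p=q=\infty$, we have $\|T_\kappa f\|_\infty\lesssim\|\kappa\|_\infty\|f\|_1$. For $2<q<\infty$, apply the Riesz--Thorin theorem to the bilinear map $(f,\kappa)\mapsto T_\kappa f$, regarding $\kappa$ as a function of $r$. We interpolate between the pair $(2p/q,2)$, with weight $2/q$, and the pair $(\infty,\infty)$. Both assertions follow, because $d/p$ and $\epsilon_+$ are homogeneous of degree one in $(\frac1p,\frac1q)$.
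\end{proof}

\subsection{High frequencies: the upper bound}
\begin{proposition}\label{propmain}
If $\kappa$ is radial and $|\kappa|\leq\min(\lambda^{2\rho},\lambda^\rho A^{-1/2})$, then for all $p,q\in(2,\infty]$
$$
\|T_\kappa\|_{p'\to q}\lesssim(ab)^{-1/2}\lambda^\gamma N^{1/q_*}.
$$
\end{proposition}

By Lemma~\ref{jost}(iii), the proposition applies to a constant multiple of $|\cc(\lambda)|^{-2}\Phi_\lambda$. Since $h(D)^dP_\lambda=h(\lambda)^dP_\lambda$ and $h(\lambda)\sim1$, it yields the upper bound in Theorem~\ref{thmP}.

\begin{proof}
We may assume $p\geq q$, so that $a\geq b$.

\medskip\noindent\underline{Step 1: the region $r>1$.}
Note that $\rho-\frac dp+\epsilon_+=\max(\gamma_1,\gamma_2)\leq\gamma$. If $a\geq2b$, then $1-q/p=q(a-b)\geq a$. Lemma~\ref{conv}(ii) and \eqref{tail} then bound this part of $T_\kappa$ by $C(ab)^{-1/2}\lambda^\gamma$. If $a<2b$, apply Lemma~\ref{conv}(i) to the shells $2^k<r\leq2^{k+1}$. As $\epsilon_+\leq\frac12$, we obtain the bound
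$$
\lambda^\gamma b^{-1/2}\sum_{k\geq0}2^{k/2}e^{-2\rho b2^k}\lesssim b^{-1}\lambda^\gamma\lesssim(ab)^{-1/2}\lambda^\gamma .
$$
From now on, we assume that $\kappa$ is supported in $r\leq1$, and we prove that $\|T_\kappa\|_{p'\to q}\lesssim\lambda^\gamma N^{1/q_*}$.

\medskip\noindent\underline{Step 2: blocks of scales.}
Let $\kappa_0=\kappa\one_{\lambda r\leq1}$, and for $m\geq1$ let $\kappa_m$ be the restriction of $\kappa$ to $e^{(m-1)N}<\lambda r\leq e^{mN}$. Only indices with $(m-1)N\leq\log\lambda$ occur. By \eqref{dist}, they satisfy
\begin{equation}\label{top}
e^{mN\beta}\lesssim\lambda^{\beta_+}.
\end{equation}
We have $\|\kappa_0\|_q\lesssim\lambda^{2\rho-d/q}$. For $m\geq1$, the substitution $t=\lambda r$ gives
$$
\|\kappa_m\|_q\lesssim\lambda^{2\rho-d/q}\,\|t^\alpha\|_{L^q([e^{(m-1)N},e^{mN}],\,dt/t)}\lesssim\lambda^{2\rho-d/q}N^{1/q_*}e^{mN\alpha}.
$$
Apply Lemma~\ref{conv}(i) with $\lambda\delta=e^{mN}$. The computation above used only $N|\alpha|\lesssim1$, so it is also valid at nearby exponents, with their roles exchanged if necessary. Therefore
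\begin{equation}\label{block}
\|T_{\kappa_m}\|_{p_1'\to q_1}\lesssim N^{1/q_*}\lambda^{\gamma_3(p_1,q_1)}e^{mN\beta(p_1,q_1)}
\end{equation}
for all $p_1,q_1\in[2,\infty]$ such that $|\frac1{p_1}-\frac1p|\leq\frac1N$ and $|\frac1{q_1}-\frac1q|\leq\frac1N$.

If $N=\log(2+\lambda)$, there are at most two blocks, and \eqref{top} and \eqref{block} finish the proof. Otherwise $N(|\alpha|+\epsilon_+)\sim1$. If in addition $|\beta|\geq\frac13(|\alpha|+\epsilon_+)$, then $N|\beta|\gtrsim1$. The bounds \eqref{block} at $(p,q)$ then form a geometric series, whose sum is $O(\lambda^\gamma N^{1/q_*})$ by \eqref{top}.

\medskip\noindent\underline{Step 3: the remaining case.}
We are left with $N(|\alpha|+\epsilon_+)\sim1$ and $|\beta|<\frac13(|\alpha|+\epsilon_+)$. This forces $\alpha<0<\epsilon$ and $|\alpha|<2\epsilon$. Hence $\epsilon\sim1/N$ and
$$
\frac1N\lesssim\frac1p\leq\frac1q<\frac1{q_*}.
$$
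So there is $c>0$ such that, for $|\sigma|,|\tau|\leq c$, the point $(\frac1{p_1},\frac1{q_1})=(\frac1p+\frac\sigma N,\frac1q+\frac\tau N)$ lies in $[0,\frac12]^2$ and satisfies $\epsilon(p_1,q_1)\geq0$. At such points $\beta=\gamma_1-\gamma_3=\frac{d+1}2(\frac1{p_1}+\frac1{q_1})-\rho$. Then \eqref{top} and \eqref{block} give
$$
\|T_{\kappa_m}\|_{p_1'\to q_1}\lesssim\lambda^\gamma N^{1/q_*}e^{(\sigma+\tau)t_m},\qquad t_m=\frac{d+1}2\,m-\frac{d\log\lambda}N .
$$

Let $f,g$ be simple functions with $\|f\|_{p'}=\|g\|_{q'}=1$. For $k\in\mathbb Z$, set $f_k=f\one_{e^{kN}\leq|f|<e^{(k+1)N}}$ and $\phi_k=\|f_k\|_{p'}^{p'}$. Define $g_l$ and $\psi_l=\|g_l\|_{q'}^{q'}$ in the same way, so that $\sum\phi_k=\sum\psi_l=1$. Since $|p_1'-p'|\lesssim1/N$, $1-p'/p_1'=p'\sigma/N$ and $p_1'\leq2$, we have
$$
\|f_k\|_{p_1'}\lesssim\phi_k^{1/p_1'}e^{kN(1-p'/p_1')}\leq\phi_k^{1/2}e^{\sigma p'k}.
$$
Likewise $\|g_l\|_{q_1'}\lesssim\psi_l^{1/2}e^{\tau q'l}$. For each triple $(m,k,l)$, choose the signs in $\sigma=\pm c$ and $\tau=\pm c$ so as to obtain
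$$
|\langle T_{\kappa_m}f_k,g_l\rangle|\lesssim\lambda^\gamma N^{1/q_*}\;\phi_k^{1/2}e^{-c|p'k+t_m|}\;\psi_l^{1/2}e^{-c|q'l+t_m|}.
$$
The $t_m$ form an arithmetic progression of step $\frac{d+1}2$, and $p',q'\in[1,2]$. By Schur's test, the sequence $m\mapsto\sum_k\phi_k^{1/2}e^{-c|p'k+t_m|}$ has $\ell^2$ norm $O(1)$, and so does its analog for $g$. The Cauchy--Schwarz inequality in $m$ gives $|\langle T_\kappa f,g\rangle|\lesssim\lambda^\gamma N^{1/q_*}$.
\end{proof}

\subsection{High frequencies: the lower bound}
For $1\leq\lambda\leq\lambda_0$, the bound follows from \eqref{radlow} and Lemma~\ref{radial}. Let $\lambda\geq\lambda_0$ and $p\geq q$. If $b\leq\frac1{4d}$, then $N\sim1$; otherwise $a\sim b\sim1$. It therefore suffices to bound $\|P_\lambda\|_{p'\to q}$ from below by $\lambda^\gamma N^{1/q}$ and by $\lambda^\gamma(ab)^{-1/2}$ separately.

Put $\delta_0=C_0/\lambda$ and $N_0=\min(N,\log(1/\delta_0))\sim N$. Since $N_0|\alpha|\lesssim1$, we have for $0<s\leq e^{-N_0}$
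\begin{equation}\label{shell}
\|A^{-1/2}\one_{s\leq r\leq e^{N_0}s}\|_q\sim\|r^\alpha\|_{L^q([s,e^{N_0}s],\,dr/r)}\sim s^\alpha N^{1/q}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\gamma=\gamma_1$, then $0\leq\epsilon\lesssim1/N$. Use \eqref{k1} and \eqref{shell} with $\delta=s=e^{-N_0}$, for which $\delta^\epsilon s^\alpha\sim1$. This gives $\lambda^\gamma N^{1/q}$, and \eqref{k2} gives the other bound.
\item If $\gamma=\gamma_2$, then $\epsilon\leq0$, so $p\geq p_{ST}$ and $a\sim1$. Use \eqref{k1} with $\delta=\delta_0$, noting that $\lambda^{\gamma_1}\delta_0^\epsilon\sim\lambda^{\gamma_2}$. The two bounds follow from \eqref{shell} with $s=e^{-N_0}$ and from \eqref{tail}.
\item If $\gamma=\gamma_3$, then $\alpha\leq0$, so $a\sim b\sim1$. Taking $\delta=s=\delta_0$ gives $\lambda^{\gamma_2-\alpha}N^{1/q}=\lambda^{\gamma_3}N^{1/q}$.
\end{itemize}
This completes the proof of Theorem~\ref{thmP}. \qed

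\section{The resolvent: proof of Theorem \ref{thmR}}

\subsection{Kernel bounds}
Write $z=\zeta^2$, with $\operatorname{Im}\zeta>0$ and $|\zeta|=\lambda\geq1$. The kernel $G_\zeta$ of $(D^2-z)^{-1}$ is the decaying radial solution divided by its Wronskian with the regular one:
$$
G_\zeta(r)=\frac{C\,e^{i\zeta r}u_\zeta(r)}{-i\zeta\,\cc(-\zeta)\sqrt{A(r)}}.
$$
Lemma~\ref{jost}(i) gives
\begin{equation}\label{Gfar}
|G_\zeta(r)|\lesssim\lambda^{\rho-1}e^{-r\operatorname{Im}\zeta}A(r)^{-1/2},\qquad r\geq1/\lambda .
\end{equation}
It also gives $|G_\zeta|\lesssim\lambda^{d-2}$ and $|G_\zeta'|\lesssim\lambda^{d-1}$ at $r=1/\lambda$. Integrating $(AG_\zeta')'=-(\zeta^2+\rho^2)AG_\zeta$ inward from that point, we find
$$
|AG_\zeta'|(r)\lesssim1+\lambda^2\int_r^{1/\lambda}s\,|AG_\zeta'|(s)\,ds,\qquad r\leq1/\lambda .
$$
By Gronwall's lemma, $|AG_\zeta'|\lesssim1$ there. Hence, for $r\leq1/\lambda$, we have $|G_\zeta|\lesssim r^{2-d}$ if $d\geq3$, and $|G_\zeta|\lesssim\log\frac2{\lambda r}$ if $d=2$.

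Let $\frac1t=\frac1p+\frac1q$. Under the Sobolev condition, $G_\zeta\one_{r\leq1/\lambda}$ has norm $\lesssim_{p,q}\lambda^{d-2-d/t}=\lambda^{\gamma_3-1}$ in $L^t$, or in $L^{t,\infty}$ in the case of equality. By Young's inequality or its weak form, convolution with it has $L^{p'}\to L^q$ norm $\lesssim_{p,q}\lambda^{\gamma_3-1}$.

Apply the same bounds at the point $i\sqrt{\lambda^2+\rho^2}$. Since $\sqrt{\lambda^2+\rho^2}-\rho\gtrsim\lambda$, the tail \eqref{Gfar} then also has $L^t$ norm $\lesssim_{p,q}\lambda^{\gamma_3-1}$. Thus
\begin{equation}\label{sob}
\|(\lambda^2-\Delta)^{-1}\|_{p'\to q}\lesssim_{p,q}\lambda^{\gamma_3-1}.
\end{equation}

\subsection{Conclusion}
Let $\nu=(\zeta^2+\lambda^2+\rho^2)/\zeta^2$, so that $|\nu|\lesssim1$. We have
$$
1-\nu h(D)=-\frac{\lambda^2+\rho^2}{\zeta^2}\,(D^2-\zeta^2)(\lambda^2-\Delta)^{-1},
$$
and therefore
$$
(D^2-z)^{-1}=\nu^d\,T_{G_\zeta}-\frac{\lambda^2+\rho^2}{\zeta^2}\sum_{j=0}^{d-1}\big(\nu h(D)\big)^j(\lambda^2-\Delta)^{-1}.
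$$
The sum is controlled by \eqref{sob}, and the part $r\leq1/\lambda$ of $G_\zeta$ was estimated above. By \eqref{Gfar}, Proposition~\ref{propmain} applies to a constant multiple of $\lambda G_\zeta\one_{r>1/\lambda}$. This proves the upper bound.

As $\zeta\to\lambda$, the function $\operatorname{Im}G_\zeta$ converges in $L^1_{\rm loc}$ to a constant multiple of $\lambda^{-1}|\cc(\lambda)|^{-2}\Phi_\lambda$; this is Stone's formula. So the supremum in Theorem~\ref{thmR} is $\gtrsim\lambda^{-1}\|P_\lambda\|_{p'\to q}$, and Theorem~\ref{thmP} gives the lower bound. \qed

\section{The Fourier extension operator}

\subsection{Lebesgue norms: proof of Theorem \ref{thmE}}
Since $d\omega$ is a probability measure,
$$
\|E_\lambda\|_{\infty\to q}\leq\|E_\lambda\|_{p\to q}\leq\|E_\lambda\|_{2\to q}=\|P_\lambda\|_{q'\to q}^{1/2}.
$$
The upper bounds follow from \eqref{GL} and \eqref{lowup}. It remains to bound $\|E_\lambda\|_{\infty\to q}$ from below.

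For $\lambda\leq1$, use $E_\lambda1=|\cc(\lambda)|^{-1}\Phi_\lambda$ and Lemma~\ref{radial}. Let $\lambda\geq1$. Since $e^{-r}\leq[x,(1,\omega)]\leq e^r$, we have $\Phi_\lambda\geq\frac12$ for $r\leq c/\lambda$. Hence $\|E_\lambda1\|_q\gtrsim\lambda^{\rho-d/q}$, which settles the case $q\geq p_{ST}$.

For $q<p_{ST}$, take
$$
g(\omega)=(1+\omega_1)^{i\lambda}\,\one_{\omega_1\geq0},\qquad\|g\|_\infty=1 .
$$
If $\omega_1\geq0$, $|v|\leq c/\lambda$ and $y^2\leq c/\lambda$, then \eqref{half} gives
$$
[x,(1,\omega)]=\frac{1+\omega_1}{2y}\,\big(1+O(c/\lambda)\big).
$$
The integrand defining $E_\lambda g(x)$ is therefore $(2y)^{\rho+i\lambda}(1+\omega_1)^{-\rho}(1+O(c))$. For small $c$, we get $|E_\lambda g|\gtrsim\lambda^\rho y^\rho$ on this set, so
$$
\|E_\lambda g\|_q\gtrsim\lambda^{\rho-\frac{2\rho}q}\Big(\int_0^{\sqrt{c/\lambda}}y^{\rho(q-2)}\,\frac{dy}y\Big)^{1/q}\gtrsim b^{-1/2}\lambda^{\frac\rho2-\frac\rho q}.\qquad\qed
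$$

\subsection{The endpoint: proof of Theorem \ref{thmW}}
The first equivalence in the theorem is the $TT^*$ argument, together with the duality between $L^{2,1}$ and $L^{2,\infty}$. So it suffices to estimate the operator $\mathcal E$ of \eqref{Ehalf}.

\medskip\noindent\underline{Step 1: the upper bound.}
As in \cite{Ku}, we dominate the main term by maximal functions on the boundary. To track $\lambda$, we estimate the remainder in $L^2$.

The Fourier transform of $(y^2+|\xi|^2)^{-\rho-i\lambda}$ on $\RR^{d-1}$ is
$$
\frac{2\pi^\rho}{\Gamma(\rho+i\lambda)}\Big(\frac{|\eta|}{2y}\Big)^{i\lambda}K_{i\lambda}(y|\eta|),
$$
where $K_{i\lambda}$ is the Macdonald function. Hence
$$
\mathcal EF(\cdot,y)=y^\rho\,k(y|\nabla|)H,\qquad k(t)=\frac{K_{i\lambda}(t)}{|\Gamma(i\lambda)|},
$$
where $H$ is a constant multiple of $|\nabla|^{i\lambda}F$ and $\|H\|_2\sim\|F\|_2$. We use the classical formulas
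\begin{align*}
K_{i\lambda}(t)&=\operatorname{Re}\Big(\Gamma(i\lambda)(t/2)^{-i\lambda}\sum_{j\geq0}\frac{(t^2/4)^j}{j!\,(1-i\lambda)\cdots(j-i\lambda)}\Big),\\
\int_0^\infty K_{i\lambda}(t)^2\,t^{s-1}\,dt&=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma(\tfrac s2)^2\,|\Gamma(\tfrac s2+i\lambda)|^2,\qquad s>0;
\end{align*}
see \cite[8.445, 8.485, 6.576.4]{GR}. The first gives $k(t)=\cos(\lambda\log t+\vartheta')+O(t^2)$ for $t\leq1$, uniformly in $\lambda$, for some real $\vartheta'$. The second, with $s=1/\log(2+\lambda)$ and Stirling's formula, gives
$$
\int_1^\infty k(t)^2\,\frac{dt}t\lesssim s^{-1}(2+\lambda)^s\lesssim\log(2+\lambda).
$$
Therefore
$$
k(t)=e^{-t^2}\cos(\lambda\log t+\vartheta')+k^\sharp(t),\qquad\int_0^\infty|k^\sharp(t)|^2\,\frac{dt}t\lesssim\log(2+\lambda).
$$

Since $y^{2\rho}dx=dv\,dy/y$, Plancherel's theorem in $v$ yields
$$
\|y^\rho k^\sharp(y|\nabla|)H\|_{L^2(\HH^d)}^2\lesssim\log(2+\lambda)\|H\|_2^2 .
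$$
The other term is bounded pointwise by $y^\rho U(v)$, where $U=\mathcal M(|\nabla|^{i\lambda}H)+\mathcal M(|\nabla|^{-i\lambda}H)$ and $\mathcal M$ is the Hardy--Littlewood maximal operator. For $\tau>0$,
$$
|\{y^\rho U>\tau\}|=\int_{\RR^{d-1}}\int_{(\tau/U(v))^{1/\rho}}^\infty\frac{dy}{y^{2\rho+1}}\,dv=\frac{\|U\|_2^2}{2\rho\,\tau^2}\lesssim\frac{\|H\|_2^2}{\tau^2}.
$$
Thus $\|\mathcal EF\|_{L^{2,\infty}}^2\lesssim\log(2+\lambda)\|F\|_2^2$.

\medskip\noindent\underline{Step 2: the lower bound for $\lambda\leq1$.}
Choose $R$ large with $\lambda R+\vartheta\in2\pi\mathbb Z$. By Lemma~\ref{jost}(i), $|E_\lambda1|\gtrsim A(R)^{-1/2}$ on the shell $|r-R|\leq1$. This shell has measure $\sim A(R)$, so $\|E_\lambda1\|_{L^{2,\infty}}\gtrsim1$.

\medskip\noindent\underline{Step 3: the lower bound for $\lambda\geq1$.}
Let $J$ be the largest integer with $4^J\leq\lambda$, and let
$$
\mathcal C=\Big\{\sum_{0\leq i<J}4^ie_i:\ e_i\in\{0,1\}^{d-1}\Big\}\subset\mathbb Z^{d-1},\qquad\#\mathcal C=4^{\rho J}.
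$$
For $n\in\mathcal C$, let $F_n$ be the indicator function of the ball $B(n,c)$, with $c<\frac12$ small.

Fix $0\leq j\leq J$, and set $y_j=2^j\sqrt\lambda\geq4^j$. Among the cubes $4^j(m+[0,1)^{d-1})$, $m\in\mathbb Z^{d-1}$, exactly $4^{\rho(J-j)}$ meet $\mathcal C$, and each of these contains $4^{\rho j}$ points of $\mathcal C$. Let $\Omega_j$ be the set of $(v,y)$ such that $v$ lies in one of these cubes and $y_j\leq y<2y_j$. The sets $\Omega_j$ are disjoint, and
$$
|\Omega_j|\sim4^{\rho(J-j)}\,4^{2\rho j}\,y_j^{-2\rho}=4^{\rho J}\lambda^{-\rho}.
$$

Let $(v,y)\in\Omega_j$, and let $n\in\mathcal C$ lie in the same cube as $v$. For $\xi\in B(n,c)$, we have $|v-\xi|\lesssim4^j\leq y$ and
$$
\big|\nabla_\xi\,\lambda\log(y^2+|v-\xi|^2)\big|\leq\frac{2\lambda|v-\xi|}{y^2}\lesssim1 .
$$
For small $c$, the phase in \eqref{Ehalf} thus varies by less than $1$ on $B(n,c)$, and so $|\mathcal EF_n(v,y)|\gtrsim\lambda^\rho y_j^{-\rho}$. Summing over the $4^{\rho j}$ such points $n$,
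$$
\sum_{n\in\mathcal C}|\mathcal EF_n|^2\gtrsim4^{\rho j}\lambda^{2\rho}y_j^{-2\rho}=\lambda^\rho\qquad\text{on }\Omega_j .
$$
This bound does not depend on $j$.

Let $F=\sum_n\pm F_n$ with independent uniform signs, so that $\|F\|_2^2\sim4^{\rho J}$. By the Paley--Zygmund inequality, at each point of $\Omega=\bigcup_j\Omega_j$ we have $|\mathcal EF|^2\geq\frac14\sum_n|\mathcal EF_n|^2$ with probability at least $\frac3{16}$. By Fubini's theorem, some choice of signs gives $|\mathcal EF|^2\gtrsim\lambda^\rho$ on a set of measure at least $\frac3{16}|\Omega|$. For this choice,
$$
\|\mathcal EF\|_{L^{2,\infty}}^2\gtrsim\lambda^\rho|\Omega|\sim(J+1)\,4^{\rho J}\sim\log(2+\lambda)\,\|F\|_2^2 .\qquad\qed
$$

\section{Other symmetric spaces of rank one}\label{secrank}

\begin{theorem}
Theorem~\ref{thmP} holds, with the same exponents, for $P_\lambda f=|\cc(\lambda)|^{-2}f*\Phi_\lambda$ on every $d$-dimensional rank one symmetric space of noncompact type.
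\end{theorem}

\begin{proof}
Normalize the sectional curvature so that its maximum is $-1$. Then $A(r)=(\sinh r)^{d-1}(\cosh r)^m$ with $m\in\{0,1,3,7\}$, and $D^2=-\Delta-\varrho^2$ with $\varrho=\rho+\frac m2$. We keep $\rho=\frac{d-1}2$ in all powers of $\lambda$, $\mu$, $r$, $\delta$ and $\theta$. We replace it by $\varrho$ in exponential rates, in $h$, and in the constant $2^{1-\rho}$.

With these changes, \eqref{TT}, \eqref{planch}, the bounds on $\Phi_0$ and $|\cc|$, and Harish-Chandra's expansion all hold \cite{He,Ko}. Equation \eqref{ode} holds with
$$
V=\rho(\rho-1)(\sinh r)^{-2}-\tfrac m2(\tfrac m2-1)(\cosh r)^{-2}=O\big((\sinh r)^{-2}\big).
$$
Beyond these facts and the size of $A$, the proof of Theorem~\ref{thmP} used two inputs.

The first is the pair of inequalities $\ell\geq r$ and \eqref{hinge}. They remain true: since the curvature is at most $-1$, the distance $\ell$ is at least its value in $\HH^d$ for the same $r$, $r'$ and angle, and it is still at most $r+r'$.

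The second is the upper bound in \eqref{GL}. For each fixed $p\geq p_{ST}$, the estimate $\|P_\lambda\|_{p'\to p}\lesssim_p\lambda^{2\rho-2d/p}$, $\lambda\geq1$, is \cite[Theorem 1.1]{BD}. The case $p=q$ of Lemma~\ref{conv}(i) does not rely on \eqref{GL}, since it follows from the cases $p=q=2$ and $p=q=\infty$. Apply it to dyadic shells, with $2<p\leq q_*$. Then $\epsilon=\frac1p$ and $\alpha+\epsilon\geq\frac1{q_*}$, so
$$
\|P_\lambda\|_{p'\to p}\lesssim\lambda^{\gamma_3}\sum_{1\leq2^j\leq2\lambda}2^{j(\alpha+\epsilon)}+\lambda^{\gamma_1}a^{-1/2}\sum_{k\geq0}2^{k/2}e^{-2\varrho a2^k}\lesssim a^{-1}\lambda^{\gamma_1}.
$$
Interpolating between the three exponents $q_*$, $p_{ST}$ and $\infty$ gives the upper bound in \eqref{GL} for all other $p$, with a uniform constant.
\end{proof}

The proofs of Theorems~\ref{thmW} and~\ref{thmE} use the half-space model, and we make no claim about their analogs on the other rank one spaces.

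\end{document}
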